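```latex
\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{The Square Root Law for the Speed of Evolution\\ with Recombination at Many Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prediction from the early 1990s says that a sexual population under selection
by rank collects the beneficial alleles at $n$ loci in order $\sqrt n$
generations, whereas an asexual one needs nearly $n$. This is also the textbook
convergence time of a genetic algorithm with uniform crossover on OneMax. We
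prove it for truncation selection, tournament selection and every other rank
selection of bounded strength, when the population size is at least a fixed
power of $n$. We find the limiting trajectory and the exact constant in the
time. For truncation and tournament selection, this constant is strictly larger
than the classical one. If the selection pressure is less than two, the
trajectory is already correct for populations of size $\sqrt n\ln n$.
\end{abstract}

\section{Introduction}

According to Fisher \cite{Fis} and Muller \cite{Mul}, sex is useful because it
brings together beneficial alleles that are carried by different individuals.
Udomchatpitak \cite{Udo} proved a version of this for two loci, where
recombination saves a constant fraction of the fixation time. With many loci
the advantage should be far greater. Every mating then releases a variation in
fitness of order $\sqrt n$, and selection can convert it into a gain of the same
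order. The obstacle to a proof is that selection acts on whole genotypes. It
creates correlations between loci and makes some families much larger than
others, and either effect might use up the variation too early. We show that
this does not happen.

\subsection{The model}

A genotype is a subset $x$ of $[n]=\{1,\dots,n\}$, namely the set of loci that
do \emph{not} carry the beneficial allele. We identify $x$ with its indicator
vector $(x_j)$, and we call $|x|$ its \emph{load}. The population has $N$
individuals. In generation 0, each locus belongs to each genotype independently
with probability $q$.

Selection is described by a concave nondecreasing function
$\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$. The best
fraction $u$ of the population supplies the fraction $\varphi(u)$ of the
parents, and individuals of equal load are treated equally. To be precise, let
$\nu_t$ be the empirical distribution of generation $t$, let
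$F_t(k)=\nu_t(|x|\le k)$, and put
\[
w_t(k)=\frac{\varphi(F_t(k))-\varphi(F_t(k-1))}{F_t(k)-F_t(k-1)},
\qquad \pi_t(x)=w_t(|x|)\,\nu_t(x).
\]
When the denominator vanishes, $w_t(k)$ is the right derivative
$\varphi'(F_t(k))$, with $\varphi'(1)=0$. The function $w_t$ is nonincreasing,
and it is bounded by the \emph{selection pressure} $W=\varphi'(0)$. The usual
examples are truncation selection, $\varphi(u)=\min\{Wu,1\}$; tournaments of
size $W$, $\varphi(u)=1-(1-u)^W$; and linear ranking,
$\varphi(u)=Wu-(W-1)u^2$ with $W\le2$.

The $N$ members of generation $t+1$ are created independently. Each has two
parents drawn independently from $\pi_t$, and takes the allele at each locus
from either parent with probability $1/2$, independently. Each allele then
mutates to the other type with probability $\rho=\chi/n$. This is the
generational genetic algorithm with uniform crossover, applied to OneMax.

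\subsection{Previous works}

M\"uhlenbein and Schlierkamp-Voosen \cite{MS} treated the loci as independent
and the load as normal. For $q=1/2$, they found that the allele frequencies
follow a sine curve and that the process ends after
\begin{equation}\label{classic}
\frac{\pi}{2\iota}\sqrt n\ \text{ generations},\qquad
\iota=\int_{\mathbb R}\big(\varphi(\Phi(y))-\Phi(y)\big)\,dy,
\end{equation}
where $\Phi$ is the standard normal distribution function and $\iota$ is the
selection intensity. They considered truncation selection, and Thierens and
Goldberg \cite{TG} made the same calculation for tournaments. MacKay
\cite[Chapter 19]{Mac} derived a square root law as an explanation of sex, using
a normal approximation that allows for the loss of variance described by Bulmer
\cite{Bul}. The heuristic of Harik et al.\ \cite{Har} suggests that $N$ of order
$\sqrt n\ln n$ is enough. None of these derivations is a proof.

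Rigorous bounds of order $\sqrt n$, up to logarithms, are known for processes
from which the obstacle above has been removed. Witt \cite{Witt} treated the
algorithm in which every generation is sampled from the product of the marginal
distributions. Pr\"ugel-Bennett, Rowe and Shapiro \cite{PRS} let selection act
only between two complementary children of the same parents. Related variants
were analysed by Baum, Boneh and Garrett \cite{BBG}, and by K\"otzing, Sudholt
and Theile \cite{KST}, who shuffle the loci of the individuals. A shuffled
population will serve as a comparison object below.

For standard genetic algorithms, the upper bounds known to us are of order at
least $n$ generations, however large the polynomial population is; see
\cite{CDEL} and \cite[Theorem 2.4]{OLS}. The gains from crossover that have been
proved for them on OneMax are constant factors \cite{Sud,CO}. Rabani,
Rabinovich and Sinclair \cite{RRS} compared finite and infinite recombining
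populations in the absence of selection. Barton, Etheridge and V\'eber
\cite{BEV} justified Fisher's infinitesimal model under selection, with an error
that is small for $o(\sqrt n)$ generations. During that time, the allele
frequencies hardly move.

The idea that we take from \cite{Udo}, where it is credited to Schweinsberg
\cite{Sch}, is to regard a part of the population as a linear process whose
random growth rate is supplied by the whole population. That part is then a sum
of sources and fluctuations, each multiplied by the growth factor accumulated
since it appeared. We apply this to the difference between two loci, and the
growth rate becomes an operator.

\subsection{Conditions on the parameters}

We fix $q\in(0,1)$, $\chi\ge0$, and a function $\varphi$ with $1<W<\infty$, and
we let $n\to\infty$. Constants may depend on $q$, $\chi$ and $\varphi$. By
concavity, there is $\kappa\in(0,1)$ such that
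\begin{equation}\label{kappa}
\varphi(u)-u\ge\kappa\, u(1-u),\qquad 0\le u\le1.
\end{equation}

\subsection{Main theorems}

If $\theta$ is a law on $\mathbb R$ with distribution function $F$, let
$M(\theta)$ be its mean, and let $\cS\theta$ be the law with distribution
function $\varphi\circ F$. Let $\cT\theta$ be the law of $(Y+Y')/2+\xi$, where
$Y,Y'\sim\cS\theta$ and $\xi\sim N(0,1)$ are independent. This is the recursion
of the infinitesimal model, studied numerically for truncation selection in
\cite{TB}. We will see that the limit
\[
c=-\lim_{k\to\infty}\frac{M(\cT^k\delta_0)}k
\]
exists and is positive. It depends only on $\varphi$. Let $m_t$ be the mean load
in generation $t$, and define
\[
\tau=\frac{2\sqrt2}{c}\arcsin\sqrt q,\qquad
f(u)=\sin^2\Big(\frac{c\,(\tau-u)}{2\sqrt2}\Big).
\]

\begin{theorem}\label{T1}
There is a constant $\gamma$, depending only on $W$, with the following
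property. Suppose that $N\ge n^\gamma$ and $\ln N=o(\sqrt n)$. Let $T$ be the
first generation that contains an individual with all $n$ beneficial alleles.
Then, in probability,
\[
\frac T{\sqrt n}\to\tau
\qquad\text{and}\qquad
\max_{t\le\tau\sqrt n}\Big|\frac{m_t}n-f\Big(\frac t{\sqrt n}\Big)\Big|\to0 .
\]
If $\chi=0$ and $T_{\rm fix}$ is the first generation in which every individual
has all $n$ beneficial alleles, then also $T_{\rm fix}/\sqrt n\to\tau$ in
probability.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $W<2$ and $N\ge\sqrt n\ln n$. Then, for every $\tau'\in(0,\tau)$,
we have $\max_{t\le\tau'\sqrt n}|m_t/n-f(t/\sqrt n)|\to0$ in probability.
\end{theorem}

For $q=1/2$ we have $\tau=\pi/(\sqrt2\,c)$. The next result therefore shows that
\eqref{classic} underestimates the time by a constant factor.

\begin{proposition}\label{strict}
For truncation selection and for tournament selection, $c<\sqrt2\,\iota$.
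\end{proposition}

For comparison, suppose that every child has only one parent and that $N$ is
polynomial in $n$. With probability tending to 1, all initial loads exceed
$qn/2$, and no child in the first $n$ generations receives more than $\ln n$
mutations. Then $T\ge qn/(2\ln n)$. So recombination shortens the time by a
factor of order at least $\sqrt n/\ln n$.

We have not tried to optimize $\gamma$. Theorem \ref{T2} controls all but a
small fraction of the loci, and we do not prove that the very last locus is won
by time $O(\sqrt n)$ when $N$ is as small as $\sqrt n\ln n$.

\section{Overview of the proof}

Let $\omega_{t+1}$ be the law of one child of generation $t$, given the past,
and let $\omega_0$ be the initial product law. The \emph{sampling error} is
$\eta_t=\nu_t-\omega_t$. We write $\nu(g)$ for $\int g\,d\nu$, and $\bar\nu$ for
the average of $\nu$ over all permutations of the loci. Define
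\[
\sigma_t^2=\frac{m_t}2\Big(1-\frac{m_t}n\Big),\qquad
\psi(m)=2\sqrt{2n}\,\arcsin\sqrt{m/n},
\]
so that $\psi'(m_t)=1/\sigma_t$. Let $\theta_t$ be the law of
$(|x|-m_t)/\sigma_t$ under $\nu_t$.

If $\nu_t$ is close to $\bar\nu_t$, then two parents differ at about
$4\sigma_t^2$ loci. The load of their child is the average of their loads plus a
nearly normal term of variance $\sigma_t^2$. So we expect the load, measured in
units of $\sigma_t$, to evolve by $\cT$, and $\psi(m_t)$ to decrease at speed
$c$.

For Theorem \ref{T1}, we divide the process into two phases. Let
$h=\lfloor n^{2/3}\rfloor$ and
\[
t_1=h\wedge\inf\{t:m_t\le\ln\ln n\}.
\]
\emph{Phase 1} is the interval $[0,t_1]$. In section \ref{sec:op} we define an
event $\cA$, with $P(\cA)\to1$, on which the sampling errors are small. The next
three propositions hold on $\cA$ for large $n$, and all their error terms are
deterministic and uniform in $t$. We measure the width of a law $\theta$ by
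\[
D(\theta)=L_\theta(1)+L_\theta(-1),\qquad
L_\theta(\lambda)=\ln\int e^{\lambda y}\,\theta(dy).
\]

\begin{proposition}\label{Pwidth}
There is a constant $K$ such that $D(\theta_t)\le K$ for $t\le t_1$. For
$t<t_1$, we have $m_{t+1}-m_t=O(\sigma_t)$ and
$\sigma_{t+1}=(1+o(1))\sigma_t$.
\end{proposition}

\begin{proposition}\label{Psym}
For $t\le t_1$ and all loci $i,j$, possibly equal,
$|\pi_t(x_ix_j)-\bar\pi_t(x_ix_j)|=O(n^{-3})$. If $x,y$ are independent with law
$\pi_t$, then $E\big||x\triangle y|-4\sigma_t^2\big|=O(\sigma_t)$.
\end{proposition}

\begin{proposition}\label{Ppath}
We have $\psi(m_t)=c(\tau\sqrt n-t)+o(\sqrt n)$ for $t\le t_1$, and
$t_1=\tau\sqrt n+o(\sqrt n)$.
\end{proposition}

Proposition \ref{Psym} is the main step. A direct estimate lets a sampling error
grow by a constant factor in each generation, which would require $N$ to be
exponential in $\sqrt n$. We show instead that the difference between two loci
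satisfies an exact linear equation, and that the carriers of a beneficial allele
form a supersolution of the same equation. Their frequency cannot exceed 1, and
this leads to a polynomial bound on the accumulated growth factor. In
\emph{phase 2}, which lasts $o(\sqrt n)$ generations, the best genotype appears
and, if $\chi=0$, takes over.

Section \ref{sec:lim} treats the map $\cT$, and section \ref{sec:op} derives the
linear equation. Phases 1 and 2 are studied in sections \ref{sec:one} and
\ref{sec:two}. Theorem \ref{T2} is proved in section \ref{sec:small}, by a
martingale version of the same decomposition. Expectations that involve parents
$x,y$ and their child $z$ are taken with the populations held fixed.

\section{On the limiting recursion}\label{sec:lim}

\subsection{Width and speed}

\begin{lemma}\label{width}
For every $A\ge1$ there are constants $\ell$ and $K$ with the following
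property. Let $\vartheta_0,\vartheta_1,\dots$ be a finite or infinite sequence
of laws with $D(\vartheta_0)\le A$. Suppose that whenever $D(\vartheta_t)\le K$,
some translate $\vartheta'$ of $\vartheta_{t+1}$ satisfies
\begin{equation}\label{mgf}
L_{\vartheta'}(\lambda)\le2L_{\vartheta_t}(\lambda/2)+A|\lambda|,
\qquad\lambda\in\{-1,1,\tfrac12,\dots,2^{-\ell}\}.
\end{equation}
Then $D(\vartheta_t)\le K$ for all $t$.
\end{lemma}

\begin{proof}
Translation does not change $D$, and translating both laws preserves
\eqref{mgf}. So we may assume that $\vartheta'=\vartheta_{t+1}$. Write $L_t$ and
$D_t$ for the quantities of $\vartheta_t$. Let $\beta=e^{-2A}/4$. Choose
$\ell\ge1$ with $2^\ell\beta\ge8A\ell$, then $D^*\ge A$ with
$\exp(2^{-\ell}(2A+2-D^*))\le\beta/4$, and put $K=D^*+2A(\ell+1)$.

By Jensen's inequality, $2L_t(\lambda/2)\le L_t(\lambda)$, so $D_t\le K$ implies
$D_{t+1}\le D_t+2A$. It is therefore enough to show that
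$\min\{D_{t+1},D_{t+\ell}\}\le D_t$ whenever $D_t\in[D^*,D^*+2A]$ and the
sequence continues to time $t+\ell$. We translate so that $L_t(-1)=0$.

If $L_t(-1/2)\le-A$, then \eqref{mgf} gives $D_{t+1}\le D_t$. Otherwise, let
$Y\sim\vartheta_t$. The Paley--Zygmund inequality for $e^{-Y/2}$ gives
$P(Y\le2A+2)\ge\beta$. We have $Ee^{Y-D_t}=1$, so with $\lambda=2^{-\ell}$,
H\"older's inequality yields
\[
Ee^{\lambda(Y-D_t)}\le e^{\lambda(2A+2-D_t)}+(1-\beta)^{1-\lambda}\le1-\beta/4 .
\]
Iterating \eqref{mgf}, we obtain
\[
L_{t+\ell}(1)\le2^\ell L_t(2^{-\ell})+A\ell\le D_t-2^\ell\beta/4+A\ell,
\qquad L_{t+\ell}(-1)\le A\ell .
\]
Hence $D_{t+\ell}\le D_t$.
\end{proof}

\begin{lemma}\label{speed}
The limit $c$ exists and is positive. There is a constant $C$ such that the
following hold for every $k$ and every law $\theta$ with mean zero.
\begin{enumerate}
\item $|M(\cT^k\theta)+ck|\le D(\theta)+C$.
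\item If $W<2$, then $|M(\cT^k\theta)+ck|\le C(1+\sqrt{\Var\theta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_k$ be the quantile function of $\cT^k\theta$ minus that of
$\cT^k\delta_0$, regarded as a random variable on $(0,1)$. Applying $\cS$ to a
law amounts to evaluating its quantile function at a variable with density
$\varphi'\le W$. Use the same two such variables and the same $\xi$ for both
laws. This couples $\cT^{k+1}\theta$ and $\cT^{k+1}\delta_0$ so that their
difference is the average of two independent reweighted copies of $\Delta_k$.
Among all couplings of two laws on $\mathbb R$, the quantile coupling minimizes
the expectation of every convex function of the difference \cite{CSS}. Therefore
\begin{gather}
Ee^{2\lambda\Delta_{k+1}}\le\big(W\,Ee^{\lambda\Delta_k}\big)^2
\qquad(\lambda\in\mathbb R),\label{exprec}\\
\Var\Delta_{k+1}\le\tfrac W2\Var\Delta_k,\qquad
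|E\Delta_{k+1}-E\Delta_k|\le\sqrt{W\Var\Delta_k}.\label{varrec}
\end{gather}
By Jensen's inequality and \eqref{exprec},
\[
\pm E\Delta_k\le2^{-k}\ln Ee^{\pm2^k\Delta_k}\le L_\theta(\pm1)+2\ln W
\le D(\theta)+2\ln W .
\]
The law $\cS\vartheta$ is stochastically smaller than $\vartheta$, and
$\cS\vartheta\le W\vartheta$. So Lemma \ref{width} applies to the sequence
$\cT^l\delta_0$ with $A=1+2\ln W$. Let $M_k=M(\cT^k\delta_0)$, and take for
$\theta$ the centred version of $\cT^l\delta_0$. Since $\cT$ commutes with
translations, we get $|M_{k+l}-M_k-M_l|\le C$. By Fekete's lemma, applied to
$C+M_k$ and $C-M_k$, the limit $c$ exists and $|M_k+ck|\le C$. This proves part
1. Part 2 follows by summing \eqref{varrec}.

If $\vartheta$ has distribution function $F$, then
\begin{equation}\label{gain}
M(\vartheta)-M(\cT\vartheta)=\int\big(\varphi(F(y))-F(y)\big)\,dy .
\end{equation}
For $\vartheta=\cT^k\delta_0$ with $k\ge1$, we have $F'\le1$, so \eqref{gain} is
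at least $\int_0^1(\varphi(u)-u)\,du>0$. Hence $c>0$.
\end{proof}

\subsection{Comparing the population with the recursion}

Distances between laws on $\mathbb R$ are Kolmogorov distances.

\begin{lemma}\label{clt}
Fix $k$, let $\sigma\to\infty$, and put $Y(x)=(|x|-m_t)/\sigma$. Suppose that for
$t\le s<t+k$, two parents drawn from $\pi_s$ satisfy
$E\big||x\triangle y|-4\sigma^2\big|=o(\sigma^2)$, and that
$\max_l|\eta_{s+1}(|x|\le l)|=o(1)$.
\begin{enumerate}
\item In each of these generations, the distance between the law of $Y(z)$ given
$x,y$ and the law $N\big(\frac12(Y(x)+Y(y)),1\big)$ has expectation $o(1)$.
\item Let $\vartheta$ be the law of $Y$ under $\nu_t$. For $1\le i\le k$, the
laws of $Y$ under $\omega_{t+i}$ and $\nu_{t+i}$ are within $o(1)$ of
$\cT^i\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before mutation, $|z|-\frac12(|x|+|y|)$ is a centred
$\mathrm{Bin}(|x\triangle y|,\frac12)$ variable. The expected number of
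mutations is $\chi$. So part 1 follows from the Berry--Esseen theorem. The law
of $Y$ under $\pi_s$ is obtained by applying $\cS$ to its law under $\nu_s$, and
$\cT$ increases distances by a factor of at most $2W$. Part 2 follows by
induction on $i$.
\end{proof}

\subsection{The proof of Proposition \ref{strict}}

\begin{proof}
Call a law $v$-log-concave if its density is $e^{-y^2/2v}$ times a log-concave
function. We use three standard facts; see \cite{SW,Caf}. A log-concave density
has a log-concave survival function. The convolution of a $v$-log-concave and a
$v'$-log-concave law is $(v+v')$-log-concave. A $v$-log-concave law is the image
of $N(0,v)$ under a nondecreasing 1-Lipschitz map.

Let $\vartheta$ be 2-log-concave. The density of $\cS\vartheta$ with respect to
$\vartheta$ is proportional to the indicator of a half-line or to a power of the
survival function. So $\cS\vartheta$ and $\cT\vartheta$ are 2-log-concave. Since
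$\cT\delta_0=N(0,1)$, each $\cT^k\delta_0$ with $k\ge1$ is the image of
$\mathcal N=N(0,2)$ under a nondecreasing 1-Lipschitz map $u_k$.

The law $\cS\mathcal N$ is also such an image. It is not a translate of
$\mathcal N$, because its density with respect to $\mathcal N$ is bounded and
not constant. Hence $v:=\Var\cS\mathcal N<2$. As $\cS\cT^k\delta_0$ is the image
of $\cS\mathcal N$ under $u_k$, we get $\Var\cT^{k+1}\delta_0\le1+v/2<2$.

For $\vartheta=\cT^k\delta_0$, the quantity \eqref{gain} equals
\[
\int\big(\varphi(\Phi(y/\sqrt2))-\Phi(y/\sqrt2)\big)\,u_k'(y)\,dy\le\sqrt2\,\iota .
\]
If it tended to $\sqrt2\,\iota$ along a subsequence, then $u_k'\to1$ locally in
$L^1$ by \eqref{kappa}, and the variances would tend to 2. This is impossible,
so $c<\sqrt2\,\iota$.
\end{proof}

\section{Sampling errors and growth operators}\label{sec:op}

In sections \ref{sec:op}--\ref{sec:two} we assume the conditions of Theorem
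\ref{T1}. Let $p$ be the least integer with $2^p>W$, and set
\[
\epsilon=n^{-3p-9},\qquad\gamma=6p+20,\qquad q^*=\frac{1+q}2 .
\]

\subsection{Staircases}

A \emph{staircase} is a set of genotypes of the form
\[
Q=\{x:|x\cap S_i|\le k_i\text{ for }i=1,\dots,l\},
\qquad S_1\supseteq\dots\supseteq S_l .
\]
For a signed measure $\delta$, let $\|\delta\|$ be the maximum of $|\delta(Q)|$
over staircases. For $U\subseteq[n]$, let $\cK_U$ be the set of nonnegative
linear combinations of indicators of staircases with $S_1\subseteq U$. Functions
in $\cK_U$ are nonincreasing under inclusion. Every nonempty staircase contains
the genotype $\emptyset$, so the coefficients of $g\in\cK_U$ add up to
$g(\emptyset)$. In particular,
\begin{equation}\label{dual}
|\delta(g)|\le g(\emptyset)\,\|\delta\|.
\end{equation}

\begin{lemma}\label{closed}
Let $g\in\cK_U$. The product of $g$ and a nonnegative nonincreasing function of
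$|x\cap U|$ belongs to $\cK_U$. If $z$ is the child of $x$ and $y$, then
$E[g(z)\mid x,y]$ belongs to $\cK_U$ as a function of either parent.
\end{lemma}

\begin{proof}
For the first statement, write the function as a nonnegative combination of the
indicators of $\{|x\cap U|\le k\}$, and add $U$ to the chain. For the second,
write $z=(x\cap J_1)\cup(y\cap J_2)\cup J_3$, where each locus independently
lies in $J_1$, $J_2$, $J_3$ or none of them, with probabilities $\frac12-\rho$,
$\frac12-\rho$, $\rho$ and $\rho$. Given $y,J_1,J_2,J_3$, the condition $z\in Q$
defines a staircase in $x$ with the chain $(S_i\cap J_1)$.
\end{proof}

Let $\cA$ be the event that for all $t\le h$, all staircases $Q$, all loci $j$
and all $k$,
\[
|\eta_t(Q)|\le\epsilon,\qquad|\eta_t((1-x_j)1_Q)|\le\epsilon,\qquad
\nu_t(|x|=k)\le n^2\omega_t(|x|=k).
\]

\begin{lemma}\label{event}
We have $P(\cA)\to1$. On $\cA$, we have $m_0=qn+o(1)$ and, for $t<h$,
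\begin{equation}\label{meanstep}
m_{t+1}\le m_t-\kappa\sum_{k\ge0}F_t(k)(1-F_t(k))+\chi+n\epsilon .
\end{equation}
In particular, $m_t\le q^*n$ for $t\le h$ when $n$ is large.
\end{lemma}

\begin{proof}
A nonempty staircase is determined by an ordering of $[n]$ and a bound for each
initial segment, so there are at most $n!\,(n+1)^n$ of them. Since
$N\epsilon^2\ge n^2$, Hoeffding's inequality and a union bound take care of the
first two conditions. By Markov's inequality, the third fails with probability
at most $(h+1)(n+1)/n^2$.

Selection lowers the mean load by $\sum_k(\varphi(F_t(k))-F_t(k))$, crossover
preserves it, and mutation raises it by at most $\chi$. On $\cA$, sampling
changes it by at most $n\epsilon$. Now use \eqref{kappa}.
\end{proof}

\subsection{A linear equation for the difference between two loci}

Fix distinct loci $j,j'$, and put $U=[n]\setminus\{j,j'\}$ and
$d(x)=x_j-x_{j'}$. Let $P_tg(x)$ be the expectation of $g(z)$, where $z$ is the
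child of $x$ and a mate drawn from $\pi_t$. For functions $g$ of $x\cap U$,
define the \emph{growth operator}
\[
G_tg(x)=(1-2\rho)\,w_t(|x\cap U|+1)\,P_tg(x),
\]
and let $G_{s,t}=G_sG_{s+1}\cdots G_{t-1}$, where $G_{t,t}$ is the identity.
Define $\bar G_t$ and $\bar G_{s,t}$ in the same way, with the mate drawn from
$\bar\pi_t$. All these operators are positive, and they preserve $\cK_U$ by
Lemma \ref{closed}.

\begin{lemma}\label{linear}
For every nonnegative function $g$ of $x\cap U$ and all $s\le t$,
\begin{align}
\nu_t(d\,g)&=\sum_{r=0}^t\eta_r(d\,G_{r,t}g),\label{duh}\\
\nu_s\big((1-x_j)G_{s,t}g\big)&\le\nu_t\big((1-x_j)g\big)
-\sum_{r=s+1}^t\eta_r\big((1-x_j)G_{r,t}g\big).\label{super}
\end{align}
\end{lemma}

\begin{proof}
Given the parents, the loci of the child are independent, and
$E[d(z)\mid x,y]=(\frac12-\rho)(d(x)+d(y))$. By the symmetry between the two
parents,
\[
\omega_{t+1}(d\,g)=(1-2\rho)\,\pi_t(d\,P_tg)=\nu_t(d\,G_tg).
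\]
The last equality holds because $|x|=|x\cap U|+1$ whenever $d(x)\ne0$. Next,
$E[1-z_j\mid x,y]\ge(\frac12-\rho)(2-x_j-y_j)$, and $|x|\le|x\cap U|+1$ whenever
$x_j=0$. Since $w_t$ is nonincreasing,
\[
\omega_{t+1}\big((1-x_j)g\big)\ge\nu_t\big((1-x_j)G_tg\big).
\]
We iterate these two relations, using $\nu_r=\omega_r+\eta_r$ and
$\omega_0(d\,g)=0$.
\end{proof}

The function $G_{r,t}g$ depends on generation $r$ and on later generations. This
causes no difficulty, because the bounds in $\cA$ hold for all staircases at
once.

\section{Phase 1 and the proofs of Propositions \ref{Pwidth}, \ref{Psym} and
\ref{Ppath}}\label{sec:one}

Throughout this section we work on $\cA$. For $t<t_1$, we have
$m_t\le2\sigma_t^2/(1-q^*)$, and $\sigma_t\to\infty$ uniformly in $t$.

\subsection{The proof of Proposition \ref{Pwidth}}

\begin{proof}
We apply Lemma \ref{width} with $A=2\ln W+2/(1-q^*)+1$. Suppose that $t<t_1$ and
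$D(\theta_t)\le K$. Put $Y=(|x|-m_t)/\sigma_t$, so that $\pi_t(e^{|Y|})=O(1)$.

Given the parents, $|z|$ is a sum of independent Bernoulli variables whose mean
is within $\chi$ of $\frac12(|x|+|y|)$. So, for $|u|\le1$,
\[
E[e^{u|z|}\mid x,y]\le\exp\big(\tfrac12(u+u^2)(|x|+|y|)+2\chi|u|\big).
\]
Taking $u=\lambda/\sigma_t$ with $|\lambda|\le3/2$, we get
\begin{align}
\ln\omega_{t+1}(e^{\lambda Y})
&\le2\ln\pi_t\big(e^{\lambda(1+u)Y/2}\big)+u^2m_t+2\chi|u|\notag\\
&\le2\ln\pi_t\big(e^{\lambda Y/2}\big)+\frac{2\lambda^2}{1-q^*}+o(1).
\label{onestep}
\end{align}
In particular, $\omega_{t+1}(e^{3|Y|/2})=O(1)$. Let
$\delta_k=|\eta_{t+1}(|x|=k)|$. On $\cA$ this is at most $2\epsilon$, and also
at most $n^2\omega_{t+1}(|x|=k)$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_k\delta_k\,e^{5|k-m_t|/4\sigma_t}
\le\big(2(n+1)\epsilon\big)^{1/6}\big(n^2\omega_{t+1}(e^{3|Y|/2})\big)^{5/6}=o(1).
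\end{equation}
Hence $\nu_{t+1}(e^{5|Y|/4})=O(1)$, and \eqref{onestep} holds with $\nu_{t+1}$
in place of $\omega_{t+1}$ when $|\lambda|\le1$. It follows that
$m_{t+1}-m_t=O(\sigma_t)$, and so $\sigma_{t+1}=(1+o(1))\sigma_t$.

Let $\vartheta'$ be the law of $Y\sigma_t/\sigma_{t+1}$ under $\nu_{t+1}$. It is
a translate of $\theta_{t+1}$, and
$L_{\vartheta'}(\lambda)=\ln\nu_{t+1}(e^{\lambda Y})+o(1)$ for $|\lambda|\le1$.
For $\lambda>0$ we have $\pi_t(e^{\lambda Y/2})\le\nu_t(e^{\lambda Y/2})$, and
for $\lambda=-1$ we use $\pi_t\le W\nu_t$. This proves \eqref{mgf}.

Finally, the load is binomial under $\omega_0$, so the estimate \eqref{holder}
at time 0 gives $D(\theta_0)=2+o(1)\le A$.
\end{proof}

\subsection{Bounds on the growth factors}

Let $\Gamma_t$ be the largest of the numbers $G_{s,r}1(\emptyset)$ and
$\bar G_{s,r}1(\emptyset)$, over all $s\le r\le t$ and all pairs $j\ne j'$. Then
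$\Gamma_0=1$. Since $G_t1\le W$ and $\bar G_t1\le W$, we have
$\Gamma_{t+1}\le W\Gamma_t$.

\begin{lemma}\label{sym}
Suppose that $t\le t_1$ and $\Gamma_t\le Wn^p$. For large $n$, the following
hold for all $s\le t$.
\begin{enumerate}
\item $\|\nu_s-\bar\nu_s\|\le n^2\epsilon\Gamma_t$ and
$\|\pi_s-\bar\pi_s\|\le Wn^2\epsilon\Gamma_t$.
\item The conclusions of Proposition \ref{Psym} hold at time $s$.
\item For each fixed $B>0$ there is a constant $\beta_B>0$ such that
$\nu_s(x_j=0,\ |x|\le m_s-B\sigma_s)\ge\beta_B$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a staircase, and let $Q'$ be its image under the transposition of $j$
and $j'$. Then $1_Q-1_{Q'}=d\,(g-g')$, where
\[
g(x)=1_Q\big((x\cap U)\cup\{j\}\big),\qquad
g'(x)=1_Q\big((x\cap U)\cup\{j'\}\big).
\]
Both functions belong to $\cK_U$ and are at most 1. Since
$d=(1-x_{j'})-(1-x_j)$, every term of \eqref{duh} is at most
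$2\epsilon\Gamma_t$ in absolute value. Thus
$|\nu_s(Q)-\nu_s(Q')|\le4(h+1)\epsilon\Gamma_t$. Every permutation is a product
of fewer than $n$ transpositions, and permutations map staircases to staircases.
This gives the first bound in part 1. The second follows from \eqref{dual},
because $w_t$ is bounded by $W$ and $w_s(|x|)1_Q\in\cK_{[n]}$.

The function $1-x_ix_j$ is a signed sum of three indicators of staircases, so
$\pi_s(x_ix_j)-\bar\pi_s(x_ix_j)=O(n^{-3})$. Now
\[
E\Big(|x\cap y|-\frac{m_s^2}n\Big)^2
=\sum_{i,j}\pi_s(x_ix_j)^2-\frac{2m_s^2}n\sum_i\pi_s(x_i)^2+\frac{m_s^4}{n^2},
\]
and this changes by $O(1/n)$ if we replace $\pi_s$ by $\bar\pi_s$. Under
$\bar\pi_s$, given the two loads, $|x\cap y|$ is hypergeometric. Its mean is
$|x||y|/n$ and its variance is at most its mean. By Proposition \ref{Pwidth},
$E(|x|-m_s)^2=O(\sigma_s^2)$. So the displayed quantity is $O(\sigma_s^2)$.
Since $|x\triangle y|=|x|+|y|-2|x\cap y|$, part 2 follows.

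For $s\ge1$, Lemma \ref{clt} shows that the law of
$(|x|-m_{s-1})/\sigma_{s-1}$ under $\nu_s$ is within $o(1)$ of
$\cT\theta_{s-1}$. The laws $\theta_{s-1}$ are tight, and $\cT$ adds an
independent normal variable. Together with Proposition \ref{Pwidth}, this shows
that $\nu_s(|x|\le m_s-B\sigma_s)$ is bounded away from 0. For $s=0$, the same
follows from the central limit theorem. Under $\bar\nu_s$, the conditional
probability of $x_j=0$ given this event is at least $1-q^*$. The set in part 3
is a staircase, so part 1 completes the proof.
\end{proof}

\begin{lemma}\label{growth}
For large $n$, if $t\le t_1$ and $\Gamma_t\le Wn^p$, then
$G_{s,t}1(\emptyset)\le n^p$ and $\bar G_{s,t}1(\emptyset)\le n^p$ for all
$s\le t$.
\end{lemma}

\begin{proof}
Put $v_s=G_{s,t}1$ and $\bar v_s=\bar G_{s,t}1$. By Lemma \ref{closed} and
\eqref{dual}, applied to the mate, we have
$|(G_r-\bar G_r)g|\le Wg(\emptyset)\|\pi_r-\bar\pi_r\|$ for $g\in\cK_U$.
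Therefore
\begin{equation}\label{vv}
|v_s-\bar v_s|=\Big|\sum_{r=s}^{t-1}G_{s,r}(G_r-\bar G_r)\bar v_{r+1}\Big|
\le hW^2n^2\epsilon\,\Gamma_t^3\le1 .
\end{equation}
By \eqref{super}, $\nu_s((1-x_j)v_s)\le1+h\epsilon\Gamma_t\le2$. Hence
$\nu_s((1-x_j)\bar v_s)\le3$.

The operators $\bar G_r$ commute with permutations of $U$. So $\bar v_s$ is a
nonincreasing function of $k=|x\cap U|$, and we write it as $\bar v_s(k)$. By
part 3 of Lemma \ref{sym},
\begin{equation}\label{bulk}
\bar v_s(k)\le3/\beta_B\qquad\text{for }k\ge m_s-B\sigma_s .
\end{equation}

For better genotypes, we use the fact that half of their advantage is lost in
each generation. Let $V_s(k)=1+\big((m_s-k)_+/\sigma_s\big)^p$. Suppose that
$s<t$ and $k=m_s-a\sigma_s$ with $a>0$. Let $z$ be the child of a genotype with
$|x\cap U|=k$ and a mate $y\sim\bar\pi_s$, and put $k'=|z\cap U|$. Given $y$,
the variable $k'$ is a sum of independent Bernoulli variables with mean
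$\frac12(k+|y|)+O(1)$. By Rosenthal's inequality, its centred $L^p$ norm is
$O(\sqrt{1+k+|y|})$. Proposition \ref{Pwidth} now gives
\[
\big(E|m_{s+1}-k'|^p\big)^{1/p}\le(a/2+C)\sigma_s ,
\]
where $C$ does not depend on $B$. Since $W<2^p$, we can fix $B$ so large that,
for all $a\ge B$ and large $n$,
\[
\bar G_sV_{s+1}(k)\le W\big(1+(1+o(1))(a/2+C)^p\big)\le V_s(k).
\]
We start from $\bar v_t=1$ and use this inequality and \eqref{bulk} in a
backward induction on $s$. This gives $\bar v_s\le(3/\beta_B)V_s$ for all
$s\le t$. Since $m_s/\sigma_s=O(\sqrt n)$, we have $\bar v_s(0)=O(n^{p/2})$, and
\eqref{vv} gives the same bound for $v_s$.
\end{proof}

\subsection{The proof of Proposition \ref{Psym}}

\begin{proof}
If $t<t_1$ and $\Gamma_t\le n^p$, then $\Gamma_{t+1}\le Wn^p$, and Lemma
\ref{growth} improves this to $\Gamma_{t+1}\le n^p$. Hence
$\Gamma_{t_1}\le n^p$, and part 2 of Lemma \ref{sym} applies.
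\end{proof}

\subsection{The proof of Proposition \ref{Ppath}}

\begin{proof}
Fix $k$, and suppose that $t+k\le t_1$. By Propositions \ref{Pwidth} and
\ref{Psym}, Lemma \ref{clt} applies with $\sigma=\sigma_t$. So the law of
$(|x|-m_t)/\sigma_t$ under $\nu_{t+k}$ is within $o(1)$ of $\cT^k\theta_t$. Both
laws have bounded second moments, so their means differ by $o(1)$. Thus
\[
\psi(m_{t+k})-\psi(m_t)=\frac{m_{t+k}-m_t}{\sigma_t}+o(1)=M(\cT^k\theta_t)+o(1).
\]
By Lemma \ref{speed}, this differs from $-ck$ by at most a constant that does
not depend on $k$. A single generation changes $\psi(m_t)$ by $O(1)$, and
$\psi(m_0)=c\tau\sqrt n+o(1)$. Summing over blocks of length $k$, we obtain, for
large $n$,
\[
|\psi(m_t)-c(\tau\sqrt n-t)|\le C(t/k+k),\qquad t\le t_1 .
\]
Since $\psi\ge0$, the choice $k>2C/c$ shows that $t_1=O(\sqrt n)$. As $k$ is
arbitrary, the first statement follows. Moreover $t_1<h$, so
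$m_{t_1}\le\ln\ln n$ and $\psi(m_{t_1})=o(\sqrt n)$. This gives the second
statement.
\end{proof}

\section{Phase 2 and the proof of Theorem \ref{T1}}\label{sec:two}

By Propositions \ref{Psym} and \ref{Ppath}, on $\cA$ we have
\begin{equation}\label{end}
t_1=O(\sqrt n),\qquad m_{t_1}\le\ln\ln n,\qquad
\max_j\pi_{t_1}(x_j)\le n^{-1/2}.
\end{equation}

\begin{lemma}\label{hit}
For large $n$, on $\cA$, we have $T\le t_1+1$.
\end{lemma}

\begin{proof}
By \eqref{end}, two parents drawn from $\pi_{t_1}$ are disjoint with probability
$1-o(1)$. By Markov's inequality, both have load at most $2\ln\ln n$ with
probability at least $1/4$. Hence
\[
\omega_{t_1+1}(\{\emptyset\})\ge\tfrac15\,2^{-4\ln\ln n}(1-\rho)^n>\epsilon .
\]
Since $\{\emptyset\}$ is a staircase, $\nu_{t_1+1}(\{\emptyset\})>0$.
\end{proof}

\begin{lemma}\label{fix}
If $\chi=0$, there is a constant $C$ such that
$P(T_{\rm fix}\le t_1+C\ln N)\to1$.
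\end{lemma}

\begin{proof}
Let $t_2=t_1+\lfloor(\ln\ln n)^2\rfloor$ and $R_t=\sum_kF_t(k)(1-F_t(k))$. On
$\cA$ we have $\pi_{t+1}(x_j)\le W(\pi_t(x_j)+\epsilon)$. So, by \eqref{end},
every nonempty genotype has $\pi_t$-probability $o(1)$ for $t_1\le t\le t_2$.

Let $t_1<t\le t_2$. If $F_t(0)\ge1/2$, then $R_t\ge m_t/2$. If $F_t(0)<1/2$,
then $\pi_{t-1}(\{\emptyset\})^2\le\omega_t(\{\emptyset\})\le1/2+\epsilon$. In
that case all atoms of $\pi_{t-1}$ are at most $3/4$, so two parents differ with
probability at least $1/4$. The child of two different parents has any given
load with probability at most $1/2$. Thus every load has $\nu_t$-probability at
most $7/8+2\epsilon$. It follows that $F_t(k)\in[\frac1{20},\frac{19}{20}]$ for
some $k$, and $R_t\ge1/40$.

In both cases, \eqref{meanstep} gives
$m_{t+1}\le m_t-\frac\kappa{40}\min\{m_t,1\}+n\epsilon$. Hence $m_{t_2}=o(1)$ on
$\cA$.

Now $t_2$ is a stopping time and $(m_t)$ is a nonnegative supermartingale. So,
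with probability $1-o(1)$, we have $m_t\le1/2$ for all $t\ge t_2$. When
$m_t\le1/2$, we have $F_t(0)\ge1/2$, and the conditional expectation of
$m_{t+1}$ is at most $(1-\kappa/2)m_t$. A positive value of $m_t$ is at least
$1/N$. Therefore $P(m_{t_2+l}>0)\le N(1-\kappa/2)^l+o(1)$, which proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{hit} and \ref{fix} and Proposition \ref{Ppath} give the upper bounds
on $T$ and $T_{\rm fix}$. For the lower bounds, recall that $T\le T_{\rm fix}$,
and suppose that $\cA$ occurs and $T\le t_1$. An individual of load 0
contributes $N^{-1}e^{m_T/\sigma_T}$ to $\int e^{-y}\,\theta_T(dy)$, and this
integral is at most $e^K$. Hence $\sqrt{m_T}\le m_T/\sigma_T\le K+\ln N$, and
$\psi(m_T)=o(\sqrt n)$. By Proposition \ref{Ppath},
$T\ge\tau\sqrt n-o(\sqrt n)$.

For $t\le t_1$, the statement about $m_t$ follows from Proposition \ref{Ppath}
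by inverting $\psi$. For $t_1<t\le\tau\sqrt n$, we have $f(t/\sqrt n)=o(1)$, and
$m_t=o(n)$ by \eqref{meanstep}.
\end{proof}

\section{Small populations and the proof of Theorem \ref{T2}}\label{sec:small}

We now assume that $W<2$ and $N\ge\sqrt n\ln n$. The sampling errors are too
large to be added in absolute value. We therefore replace the growth factors by
predictable approximations, which turns the errors into a martingale.

In this section, $\|\cdot\|$ is the Euclidean norm, $\preceq$ is the usual order
on symmetric matrices, and $\Pi$ is the projection orthogonal to
$\mathbf 1=(1,\dots,1)$. Let $\mu_t$ and $\mu_t'$ be the mean vectors of $\nu_t$
and $\omega_t$, and define
\begin{gather*}
a_t=\Pi\mu_t,\qquad B_t=\nu_t\big((x-\mu_t')(x-\mu_t')^{\top}\big),\\
\hat\sigma_t^2=\tfrac12\sum_j\mu_{t,j}(1-\mu_{t,j})=\sigma_t^2-\tfrac12\|a_t\|^2 .
\end{gather*}

\subsection{The variance bounds}

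\begin{lemma}\label{cov}
Let $h'=\lceil2\tau\sqrt n\rceil$. There is a constant $C$ such that the event
\[
\cA'=\Big\{\sum_{t\le h'}B_t\preceq C\sqrt n\,\Id,\quad
\max_{t\le h'}\max_l|\eta_t(|x|\le l)|\le n^{-1/5}\Big\}
\]
has probability tending to 1.
\end{lemma}

\begin{proof}
Hoeffding's inequality deals with the second condition. For the first, we use
the following result of Tropp \cite{Tro}. If $(X_i)$ is a finite adapted
sequence of $n\times n$ matrices with $0\preceq X_i\preceq\Id$, and $\beta>0$,
then
\[
E\operatorname{tr}\exp\Big(\beta\sum_iX_i-(e^\beta-1)\sum_iE_{i-1}X_i\Big)\le n,
\]
where $E_{i-1}$ is the conditional expectation given the past. We apply it to
the matrices $(x-\mu_t')(x-\mu_t')^\top/n$, one for each individual born up to
time $h'$. By Markov's inequality, with probability at least $1-1/n$,
\[
\beta\sum_{t\le h'}B_t\preceq(e^\beta-1)\sum_{t\le h'}\Cov(\omega_t)
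+\frac{2n\ln n}N\,\Id .
\]
We have $\Cov(\omega_0)\preceq\frac14\Id$. Conditioning on the parents gives
\[
\Cov(\omega_{t+1})\preceq\tfrac12\Cov(\pi_t)+\tfrac14\Id
\preceq\tfrac W2B_t+\tfrac14\Id .
\]
It remains to choose $\beta$ so small that $(e^\beta-1)W/2<\beta$.
\end{proof}

We record some consequences that hold on $\cA'$. Let $v$ be a unit vector.
Selection changes the mean of $\langle v,x\rangle$ by at most
$(Wv^\top B_tv)^{1/2}$, mutation changes it by at most $\chi/\sqrt n$, and
sampling changes it by at most $(v^\top B_{t+1}v)^{1/2}$. Hence
$\|\mu_{t+1}-\mu_t\|=O(n^{1/4})$, and $m_t$ and $\hat\sigma_t^2$ change by
$O(n^{3/4})$ in one generation. Also, for $0\le i\le k$,
\begin{equation}\label{block}
\nu_{t+i}\big(\langle v,x-\mu_t\rangle^2\big)
\le C_k\Big(1+\sum_{l=0}^kv^\top B_{t+l}v\Big).
\end{equation}

Let $x,y$ be independent with law $\pi_t$. The function
$\langle v,x\triangle y\rangle$ is affine in each parent, with a gradient of
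norm 1. By the Efron--Stein inequality, its variance is $O(\sqrt n)$. The mean
of $x\triangle y$ has coordinates $2\pi_t(x_j)(1-\pi_t(x_j))$, and
$u\mapsto2u(1-u)$ is 2-Lipschitz on $[0,1]$. Taking first
$v=\mathbf 1/\sqrt n$ and then $v\perp\mathbf 1$, we obtain
\begin{gather}
E\big||x\triangle y|-4\hat\sigma_t^2\big|=O(n^{3/4}),\label{ham}\\
\big(E\langle v,x\triangle y\rangle^2\big)^{1/2}\le2\|a_t\|+O(n^{1/4})
\qquad\text{if }v\perp\mathbf 1 .\label{perp}
\end{gather}

\subsection{Results on the allele frequencies}

Choose $\delta>0$ with $f(1-f)\ge4\delta$ on $[0,\tau']$, and let
\[
\zeta=\lfloor\tau'\sqrt n\rfloor\wedge\inf\{t:\hat\sigma_t^2<\delta n\}.
\]
For a fixed integer $k$, a \emph{block} is an interval $[t,t+k]$, where $t$ is a
multiple of $k$ and $t<\zeta$. In a block, put $Y=(|x|-m_t)/\hat\sigma_t$, let
$\vartheta_0$ be the law of $Y$ under $\nu_t$, and let
$\vartheta_i=\cT^i\vartheta_0$. On $\cA'$, \eqref{ham} shows that Lemma
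\ref{clt} applies in every block, with $\sigma=\hat\sigma_t$. Below, $C$ does
not depend on $k$, and the $o(\cdot)$ terms are for fixed $k$.

\begin{lemma}\label{freq}
We have $\max_{t\le\zeta}\|a_t\|/\sqrt n\to0$ in probability.
\end{lemma}

\begin{proof}
\emph{The growth factors.} In a block, let $\hat w_i$ be the density of
$\cS\vartheta_i$ with respect to $\vartheta_i$. For $i=0$, it is $w_t$ written
as a function of $Y$. For $i\ge1$, it is $\varphi'\circ\hat F_i$, where
$\hat F_i$ is the distribution function of $\vartheta_i$. Define $g_k=1$ and
\[
g_i(y)=\hat w_i(y)\,E\,g_{i+1}\big(\tfrac12(y+Y')+\xi\big),
\qquad Y'\sim\cS\vartheta_i .
\]
These functions are nonincreasing, take values in $[0,W^k]$, and are determined
by generation $t$. We claim that
\begin{equation}\label{gL2}
\vartheta_i(g_i^2)\le C .
\end{equation}
Given $\phi_i\in L^2(\vartheta_i)$, define $\phi_{l+1}$ for $l\ge i$ as the
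conditional expectation of $\frac12(\phi_l(Y')+\phi_l(Y''))$ given
$\frac12(Y'+Y'')+\xi$, where $Y',Y''\sim\cS\vartheta_l$ are independent. Then
$\vartheta_l(\phi_lg_l)$ does not depend on $l$. The means and variances of
$\phi_l$ under $\vartheta_l$ satisfy the inequalities \eqref{varrec}. As $W<2$,
we get
$|\vartheta_i(\phi_ig_i)|=|\vartheta_k(\phi_k)|\le C\vartheta_i(\phi_i^2)^{1/2}$,
and \eqref{gL2} follows.

We regard $g_i$ as a function of the genotype through $Y$. For $s=t+i$ with
$i<k$, put $e_s=w_sP_sg_{i+1}-g_i$. On $\cA'$,
\begin{equation}\label{err}
\nu_s(e_s^2)=o(1).
\end{equation}
Indeed, $g_{i+1}$ is monotone and bounded. So part 1 of Lemma \ref{clt} allows
us to replace $P_sg_{i+1}$ by the expectation in the definition of $g_i$, with
an error $o(1)$ in $L^1(\pi_s)$. Next, for $i\ge1$, part 2 of that lemma shows
that $w_s$ lies between the values of $\varphi'$ at two points within $o(1)$ of
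$\hat F_i(Y)$. It also shows that the law of $\hat F_i(Y)$ under $\nu_s$ is
within $o(1)$ of the uniform law. Since $\varphi'$ is monotone and bounded,
$\nu_s(|w_s-\hat w_i|)=o(1)$. As $e_s$ is bounded, this proves \eqref{err}.

\emph{The decomposition.} Let $u(x)=\Pi(x-\mu_t)$. By the symmetry between the
two parents,
\[
\omega_{s+1}(ug_{i+1})=\nu_s(ug_i)+\nu_s(ue_s)+r_s,\qquad
r_s=\Pi\,E\big[\big(z-\tfrac12(x+y)\big)g_{i+1}(z)\big].
\]
Consequently,
\begin{equation}\label{dec}
a_{t+k}-a_t=\nu_t(ug_0)+\sum_{i=1}^k\eta_{t+i}(ug_i)
+\sum_{s=t}^{t+k-1}\nu_s(ue_s)+\sum_{s=t}^{t+k-1}r_s .
\end{equation}
We add \eqref{dec} over any initial sequence of blocks, and estimate the four
terms.

For the first term, take the inner product with a unit vector and use the
Cauchy--Schwarz inequality. By Lemma \ref{cov} and \eqref{gL2}, the sum has norm
at most $(C\sqrt n)^{1/2}(C\sqrt n/k)^{1/2}=C\sqrt{n/k}$ on $\cA'$. In the same
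way, \eqref{block} and \eqref{err} show that the third term contributes
$o(\sqrt n)$.

The vectors $\eta_{t+i}(ug_i)$ are martingale increments with second moment at
most $nW^{2k}/N$. By Doob's inequality, the largest norm of their partial sums
has second moment $O(n^{3/2}/N)=o(n)$.

It remains to bound $r_s$. Given the parents, the $j$th coordinate of
$E[(z-\frac12(x+y))g_{i+1}(z)\mid x,y]$ has absolute value at most $\rho W^k$ if
$j\notin x\triangle y$. These coordinates contribute $o(1)$ to $\|r_s\|$. By
symmetry, all the coordinates in $x\triangle y$ have a common value
$\alpha(x,y)$. The variable $\sum_{j\in x\triangle y}(z_j-\frac12)$ has mean 0
and variance $|x\triangle y|/4$, so
\[
\alpha(x,y)^2\le\frac{E[g_{i+1}(z)^2\mid x,y]}{4|x\triangle y|}.
\]
In particular, the vector $\alpha(x,y)\,(x\triangle y)$ has norm at most $W^k$.
By \eqref{ham}, the pairs with $|x\triangle y|<\delta n$ contribute $o(1)$. For
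the other pairs we use the Cauchy--Schwarz inequality, \eqref{perp}, and
$\omega_{s+1}(g_{i+1}^2)=\vartheta_{i+1}(g_{i+1}^2)+o(1)\le C$. The result is
\[
\|r_s\|\le C\|a_s\|/\sqrt n+o(1).
\]

\emph{Conclusion.} We have $E\|a_0\|^2\le n/N$, and $a_s$ moves by $o(\sqrt n)$
within a block. So, with probability tending to 1, for all $t\le\zeta$,
\[
\|a_t\|\le C\sqrt{n/k}+\frac C{\sqrt n}\sum_{s<t}\|a_s\| .
\]
Gronwall's inequality gives $\max_{t\le\zeta}\|a_t\|\le Ce^{C\tau}\sqrt{n/k}$,
and $k$ is arbitrary.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}

\begin{proof}
We work on $\cA'$. By Lemma \ref{freq}, we may also assume that
$\hat\sigma_t^2=\sigma_t^2-o(n)$ uniformly for $t\le\zeta$. Let
$b_t=\mathbf 1^\top B_t\mathbf 1/n$, so that $\sum_{t\le h'}b_t\le C\sqrt n$.

Fix $k$, consider a block, and put $b_t^*=1+b_t+\dots+b_{t+k}$. By \eqref{block}
and the definition of $\cT$, the law of $Y$ under $\nu_{t+k}$ and the law
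$\vartheta_k$ have second moments at most $C_kb_t^*$. If two laws are at
distance $\varepsilon$ and have second moments at most $b$, their means differ
by at most $\int\min\{\varepsilon,b/y^2\}\,dy=4\sqrt{\varepsilon b}$. Also,
$\psi'=(1+o(1))/\hat\sigma_t$ between $m_t$ and $m_{t+k}$. So Lemma \ref{clt}
and part 2 of Lemma \ref{speed} give
\[
|\psi(m_{t+k})-\psi(m_t)+ck|\le C\big(1+\sqrt{b_t}\big)+o(b_t^*).
\]
There are $O(\sqrt n/k)$ blocks. By the Cauchy--Schwarz inequality, the
right-hand sides add up to at most $C\sqrt{n/k}+o(\sqrt n)$. Within a block,
$\psi(m_s)$ changes by $o(\sqrt n)$. Since $k$ is arbitrary and $m_0/n\to q$ in
probability,
\[
\max_{t\le\zeta}\Big|\frac{m_t}n-f\Big(\frac t{\sqrt n}\Big)\Big|\to0
\quad\text{in probability}.
\]
With probability tending to 1, it follows that
$\hat\sigma_\zeta^2\ge(2\delta-o(1))n$, and hence that
$\zeta=\lfloor\tau'\sqrt n\rfloor$. This proves the theorem.
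\end{proof}

\begin{thebibliography}{99}
\bibitem{BEV} N. H. Barton, A. M. Etheridge and A. V\'eber. The infinitesimal
model: definition, derivation, and implications. \emph{Theor. Popul. Biol.} 118
(2017), 50--73.
\bibitem{BBG} E. B. Baum, D. Boneh and C. Garrett. Where genetic algorithms
excel. \emph{Evol. Comput.} 9 (2001), 93--124.
\bibitem{Bul} M. G. Bulmer. The effect of selection on genetic variability.
\emph{Am. Nat.} 105 (1971), 201--211.
\bibitem{Caf} L. A. Caffarelli. Monotonicity properties of optimal
transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.}
214 (2000), 547--563.
\bibitem{CSS} S. Cambanis, G. Simons and W. Stout. Inequalities for $Ek(X,Y)$
when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete} 36 (1976),
285--294.
\bibitem{CDEL} D. Corus, D.-C. Dang, A. V. Eremeev and P. K. Lehre. Level-based
analysis of genetic algorithms and other search processes. \emph{IEEE Trans.
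Evol. Comput.} 22 (2018), 707--719.
\bibitem{CO} D. Corus and P. S. Oliveto. Standard steady state genetic
algorithms can hillclimb faster than mutation-only evolutionary algorithms.
arXiv:1708.01571.
\bibitem{Fis} R. A. Fisher. \emph{The Genetical Theory of Natural Selection}.
Clarendon Press, 1930.
\bibitem{Har} G. Harik, E. Cant\'u-Paz, D. E. Goldberg and B. L. Miller. The
gambler's ruin problem, genetic algorithms, and the sizing of populations.
\emph{Evol. Com
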